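# The minimal entropy gap between growing and static networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A growth process explores only part of the set of networks that share its degree distribution. Zhao, Halu, Severini and Bianconi measured this restriction by an entropy gap $\Delta$, which they evaluated for particular models of growing trees. Here we determine the smallest gap over all growth rules with a given stationary degree distribution. The rules may create cycles and may use arbitrary memory or hidden variables. The minimum is a sum of two relative entropies, and preferential attachment attains it. With $m\ge2$ links per node and no condensation, the gap is at least $\log[(m+1)^{m+1}/(2m^m)]$, and equality forces a scale-free network with exponent $\gamma=3-2/(m+1)$. We also compute the gap of the Bianconi-Barabási model with unobserved fitnesses in all phases. With a condensate fraction $\omega$, we prove that its entropy is asymptotic to $(1-\omega)N\log N$.

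## I. INTRODUCTION

The entropy of a network ensemble counts the networks compatible with a set of structural constraints, and so measures how informative the constraints are [1]. Many networks, however, are assembled one node at a time [2–5]. Zhao, Halu, Severini and Bianconi [6] introduced an entropy rate for growing trees, and the gap $\Delta$ between their entropy and that of static networks with the same degrees. They found a positive gap for the Barabási-Albert (BA) model and for the model with initial attractiveness. They also observed numerically that the entropy changes its scaling at structural phase transitions.

Later work sharpened the entropy of individual models. For the BA graph with $m$ links per node, Łuczak, Magner and Szpankowski [7] obtained the labeled entropy up to $o(N)$, refining a result of Sauerhoff, and estimated the unlabeled entropy. Ref. [8] relates the information content of that graph to its degree sequence, and Ref. [9] studies equipartition for attachment with observed node types.

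Growing and static ensembles have also been compared directly. Ref. [10] solves weighted ensembles of causal trees. Ref. [11] argues that linear attachment preserves maximal entropy in ensembles with given expected degrees. Ref. [12] gives equilibrium descriptions of growth in terms of hidden variables. The kernel that produces a prescribed degree distribution is known from rate equations [4,13]. To our knowledge, none of these works bounds the gap over all growth rules.

In this paper we find the optimal such bound, for trees and for networks with cycles. We show that preferential attachment attains it, and we minimize it over degree distributions. We then solve the fitness model across its condensation transition, which corrects two points in Ref. [6].

Section II counts static networks. Section III defines the gap and proves the bound and its sharpness. Section IV treats linear attachment, the optimal exponent, the fitness model and condensation. Section V concludes.

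## II. GIBBS ENTROPY AT FIXED DEGREE DISTRIBUTION

Let $G$ be a simple graph on the nodes $1,\dots,N$, with $L$ links, degrees $k_i$, and $N_k$ nodes of degree $k$. Let $\mathcal N_0(G)$ be the number of simple graphs on these nodes with the same histogram $\{N_k\}$. If $G$ is a tree, let $\mathcal N_1(G)$ be the number of trees with this histogram. The Gibbs entropy is $N^{-1}\log\mathcal N_\sigma$, with $\sigma=0$ or $1$. Put

$$
\mathcal C_0=\frac{(2L-1)!!}{\prod_i k_i!}\,\frac{N!}{\prod_kN_k!},\qquad
\mathcal C_1=\frac{(N-2)!}{\prod_i(k_i-1)!}\,\frac{N!}{\prod_kN_k!}.
\tag{1}
$$

Cayley's formula gives $\mathcal N_1=\mathcal C_1$. The ratio $\mathcal N_0/\mathcal C_0\le1$ is the probability that a uniform pairing of the $2L$ half-links is simple [14]. We need to control it without a cutoff on the degrees.

**Lemma 1.** If $N_k/N\to p_k$ and $2L/N\to\sum_kkp_k\in(0,\infty)$, then $\log(\mathcal C_0/\mathcal N_0)=o(N)$.

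*Proof.* Given $\varepsilon<1/4$, choose $K$ so that for large $N$ the nodes of degree above $K$ carry at most $\varepsilon L$ half-links. Since this is possible for every $\varepsilon$, we have $k_{\max}=o(N)$.

Pair these half-links first. Require each to reach a node of degree at most $K$ that is not yet adjacent to its owner. At each step at least $L$ partners are free and at most $\varepsilon L+Kk_{\max}\le2\varepsilon L$ are forbidden. All steps therefore succeed with probability at least $(1-2\varepsilon)^{\varepsilon L}$.

What remains is a uniform pairing with bounded degrees, which is simple with probability bounded away from zero [14]. Let $\varepsilon\to0$. ∎

We always have $L\le MN$ for a constant $M$. There are then $e^{O(\sqrt N)}$ histograms, since each is an integer partition, and each has $O(\sqrt N)$ nonzero entries. The Shannon entropy $s(p)=-\sum_kp_k\log p_k$ is bounded and continuous on distributions with bounded mean. Hence $N^{-1}\log(N!/\prod_kN_k!)$ is bounded, and it tends to $s(p)$ when $N_k/N\to p_k$.

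## III. ENTROPY OF GROWING NETWORKS

### A. Growth rules

At step $t$, node $t$ arrives and links to a set $X_t$ of $j_t\le M$ older nodes. This produces a graph $G_t$ with $L_t$ links. A *growth rule* is any probability law $P$ for the sequence $(X_t)$.

The rule is *stationary* if, in probability, $N_k(t)/t\to p_k$ and the fraction of steps with $j$ links tends to $r_j$. Here $p$ and $r$ are deterministic and $m=\sum_jjr_j>0$. The *condensate*

$$\omega=2m-\sum_kkp_k\ge0$$

is the number of links per node absorbed by nodes of diverging degree.

For a link $e$, let $t_e$ be its creation step. Let its *level* $k_e$ be the degree of its older end just before that step. The number of links of level $k$ is $\#\{i:k_i>k\}-\#\{i:j_i>k\}$. Divided by $N$, it tends to $Q_k$, where

$$
Q_k=\sum_{l>k}(p_l-r_l)\ge0,\qquad \sum_{k\ge0}Q_k=m-\omega,\qquad p_k+Q_k=r_k+Q_{k-1}.
\tag{2}
$$

We treat two settings together.

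- In the *graph setting*, $\sigma=0$, we take any stationary rule with $\omega=0$ and compare it with simple graphs.
- In the *tree setting*, $\sigma=1$, we take $j_t=1$ for $t\ge2$, allow any $\omega\in[0,1]$, and compare with trees. The deterministic link $\{1,2\}$ is omitted from sums and products over links.

### B. The entropy gap

The entropy of the growing network is $S_N=-\mathbb E\log P(G_N)$. Define

$$
Y_N=\frac1N\log\big[P(G_N)\,\mathcal N_\sigma(G_N)\big],\qquad
\Delta_N=\mathbb EY_N=\frac{\mathbb E\log\mathcal N_\sigma(G_N)-S_N}{N}.
\tag{3}
$$

The limit of $\Delta_N$ is the gap of Ref. [6].

Let $q$ and $\hat p$ be the probability distributions with $q_k\propto Q_{k-1}$ and $\hat p_k\propto(k-\sigma)p_k$. With $D$ denoting relative entropy, put

$$
\boxed{\;\Delta_\sigma(p,r)=D(r\|p)+(m-\omega)\,D(q\|\hat p)\;}
\tag{4}
$$

where the second term is zero if $\omega=m$. The first term compares the degree of the newest node with that of a typical node. The second compares the degrees of its targets with the degrees found by following a link in the static ensemble.

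In the graph setting $\Delta_0>0$ always, because $r=p$ would force $m=\sum_kQ_k=0$. For trees, $\Delta_1\ge-\log p_1$, which is positive unless almost all nodes are leaves.

**Lemma 2.** As an identity in $[0,\infty]$,

$$
\Delta_\sigma(p,r)=s(p)-s(r)+(1-\sigma)m\log2+\sum_kQ_k\log\frac{Q_k}{(k+1-\sigma)p_k}.
\tag{5}
$$

*Proof.* If $p_k=0<Q_k$ for some $k$, both sides are infinite by Eq. (2). Otherwise multiply the last relation of Eq. (2) by $\log p_k$ and sum over $k\le K$. This gives

$$
\begin{aligned}
&\sum_{k\le K}\Big[r_k\log r_k-p_k\log p_k+Q_k\log\frac{Q_k}{(k+1-\sigma)p_k}\Big]\\
&\quad=\sum_{k\le K}\Big[r_k\log\frac{r_k}{p_k}+Q_{k-1}\log\frac{Q_{k-1}}{(k-\sigma)p_k}\Big]+Q_K\log\frac{Q_K}{K+1-\sigma}.
\end{aligned}
$$

The last term vanishes as $K\to\infty$, since $Q_K=o(1/K)$. Finally, $\sum_k(k-\sigma)p_k$ equals $2m$ for graphs and $1-\omega$ for trees, and normalizing gives Eq. (5). ∎

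The static count contains factorials of the hub degrees, which the limit $p$ does not control. We cancel them exactly with the weight

$$
W(G_N)=\prod_tj_t!\;\prod_e\frac{k_e+1-\sigma}{t_e}.
\tag{6}
$$

**Lemma 3.** In either setting, $N^{-1}\log(W\mathcal C_\sigma)$ is uniformly bounded and converges in probability to $s(p)+(1-\sigma)m\log(2m)$.

*Proof.* For trees, $\prod_ek_e=\prod_i(k_i-1)!$. Thus $W\mathcal C_1$ equals $N!/\prod_kN_k!$ up to a polynomial factor. For graphs, $\prod_e(k_e+1)=\prod_ik_i!/j_i!$, and Stirling's formula gives

$$
\log(W\mathcal C_0)=L_N\log\frac{2L_N}{N}-L_N+\sum_tj_t\log\frac Nt+\log\frac{N!}{\prod_kN_k!}+O(1).
$$

The sum over $t$ equals $\sum_{t<N}L_t\log(1+1/t)$. It lies in $[0,MN]$ and is $mN+o(N)$ in probability. ∎

### C. A lower bound for every growth rule

**Theorem 1.** In either setting, $\Pr(Y_N>x)\to1$ for every $x<\Delta_\sigma(p,r)$, and

$$\liminf_{N\to\infty}\Delta_N\ge\Delta_\sigma(p,r).$$

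In particular, with probability tending to one, the network lies in a set that contains at most a fraction $e^{-xN}$ of the networks with any given histogram.

*Proof.* Fix $K$ and $\varepsilon>0$. Put

$$
b_k=\frac{Q_k+\varepsilon}{(k+1-\sigma)p_k+\varepsilon}\quad(k<K),\qquad b_k=1\quad(k\ge K),\qquad \tilde r_j=\frac{r_j+\varepsilon}{1+(M+1)\varepsilon}.
$$

Give a node of degree $k$ the weight $a_k=(k+1-\sigma)b_k$, and let $Z_t$ be the total weight of $G_t$. Define

$$
\tilde P(G_N)=\prod_{t=2+\sigma}^N\tilde r_{j_t}\,j_t!\prod_{i\in X_t}\frac{a_{k_i(t-1)}}{Z_{t-1}}.
$$

Each factor sums to at most one over $X_t$, so $\tilde P$ has total mass at most one. The event $P(G_N)<e^{-\sqrt N}\tilde P(G_N)$ therefore has probability at most $e^{-\sqrt N}$. This is Barron's coding inequality [15].

The ratio $Z_t/t$ stays between positive constants. Since $b_k=1$ for large $k$ and the total degree is $2L_t$, it converges in probability to

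$$z=\omega+\sum_k(k+1-\sigma)b_kp_k.$$

Now $\tilde P/W=\prod_t\tilde r_{j_t}\prod_e(t_eb_{k_e}/Z_{t_e-1})$. Hence, in probability,

$$
\frac1N\log\frac{\tilde P}{W}\to\sum_jr_j\log\tilde r_j+\sum_{k<K}Q_k\log b_k-m\log z.
$$

Let $\varepsilon\to0$ and then $K\to\infty$. The upper limit of $z$ is at most $\omega+\sum_kQ_k=m$. The middle sum tends to the series in Eq. (5), whose negative part is summable because $x\log(x/y)\ge x-y$. Adding the limit in Lemma 3, and using Lemma 1 when $\sigma=0$, we obtain at least the right side of Eq. (5). This proves the first claim.

For the expectation, note that $\sum_G1/\mathcal N_\sigma(G)$ is at most the number of histograms. Thus for $x>0$,

$$
\Pr(Y_N<-x)\le e^{-xN}\sum_G\frac1{\mathcal N_\sigma(G)}\le e^{-xN+O(\sqrt N)}.
$$

The negative part of $Y_N$ tends to zero in mean, and the second claim follows. ∎

For trees, Ref. [6] defines the entropy rate $H$ as the limit of $[S_N-\log(N-1)!]/N$, with maximal value $0$. Suppose that $\sum_kQ_k\log k<\infty$. Theorem 1, with Fatou's lemma applied to $\sum_e\log k_e$, improves the bound $H\le0$ to

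$$H\le-\sum_kQ_k\log(Q_k/p_k).$$

For the BA degree distribution, the right side is the value $-0.51$ found in Ref. [6] for the BA rule. No stationary tree rule with this distribution has a larger entropy rate.

### D. Rules that attain the bound

Call $(p,r)$ *admissible* if it satisfies the necessary conditions above. For graphs these are $Q_k\ge0$ and $\sum_kkp_k=2m>0$, with $r$ supported on $\{0,\dots,M\}$. For trees they are $r_1=1$, $p_0=0$ and $\sum_kkp_k\le2$.

*Preferential attachment with kernel $f$*, written $P_f$, starts from a fixed seed. Each new node draws $j_t$ independently from $r$. It then draws its targets one after another, without replacement, with probabilities proportional to $f(k_i)$.

**Theorem 2.**

(i) For every admissible pair with $\Delta_\sigma(p,r)<\infty$, some stationary rule with these limits has $\Delta_N\to\Delta_\sigma(p,r)$.

(ii) Suppose that $0<c\le f(k)\le C(k+1)$ on the degrees that occur, and that $P_f$ is stationary with $\omega=0$. Then $P_f$ has $\Delta_N\to\Delta_\sigma(p,r)$.

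(iii) Suppose in addition that $f(k)\ge c(k+1)$. Let $P$ be any stationary rule with the same $(p,r)$ whose outputs have positive $P_f$-probability. Then, in probability under $P$,

$$
Y_N=\Delta_\sigma(p,r)+\frac1N\log\frac{P(G_N)}{P_f(G_N)}+o(1).
\tag{7}
$$

In particular, if $P$ attains the bound, then $P(G_N)=P_f(G_N)e^{o(N)}$ in probability.

*Proof.* Suppose that after finitely many steps $j_t$ is drawn independently from $r$, and that

$$
P(X_t\mid G_{t-1})\le r_{j_t}\,j_t!\prod_{i\in X_t}\pi_t(i)
\tag{8}
$$

for some numbers $\pi_t(i)$. For a later link $e$ with older end $i$, and for a degree $k$, put

$$
w_e=\log\frac{t_e\,\pi_{t_e}(i)}{k_e+1-\sigma},\qquad v_k=\log\frac{Q_k}{m(k+1-\sigma)p_k}.
$$

Then $\log(P/W)\le\sum_t\log r_{j_t}+\sum_ew_e+O(1)$. We have $\mathcal N_\sigma\le\mathcal C_\sigma$, so by Lemmas 2 and 3 and Theorem 1 it is enough to prove

$$
\limsup_{N\to\infty}\frac1N\,\mathbb E\sum_ew_e\le\sum_kQ_kv_k.
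\tag{9}
$$

*(i) Construction.* Keep the first $M$ nodes as a reserve, with no links among them. For trees take $M=1$. Class $k$ consists of the other nodes of degree $k$. It is *open* at step $t$ if it has at least $M+tp_k/2$ members.

Each link of a new node receives an independent label, equal to $k$ with probability $Q_k/m$ and to $\infty$ with probability $\omega/m$. If the label names an open class, the link goes to a uniform member of that class not yet used by the new node. Otherwise, if it is the $l$-th link of the new node, it goes to reserve node $l$.

*Stationarity.* Finiteness of $\Delta_\sigma$ means that $p_k=0$ implies $Q_k=0$. By induction on $k$, assume that almost surely class $k$ has $(r_k+Q_{k-1})t+o(t)$ entries up to step $t$. It has at most $Q_kt+o(t)$ exits. If $p_k>0$, Eq. (2) shows that the class is eventually always open. Whether or not $p_k>0$, there are then $Q_kt+o(t)$ exits and $p_kt+o(t)$ members, which continues the induction. The conditional probability $\theta_t$ that a link goes to the reserve therefore tends to $\omega/m$.

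*Entropy.* Equation (8) holds with $\pi_t(i)=\theta_t$ for reserve nodes. For members of an open class $k$ of size $n$, it holds with $\pi_t(i)=Q_k/[m(n-M)]$.

Links to class $k$ satisfy $w_e\le v_k+\log2$, and $w_e\to v_k$ as $t_e\to\infty$. Their number is $Q_kN+o(N)$ almost surely, and at most $Q_kN$ in mean. Since $\sum_kQ_k|v_k|<\infty$, the reverse Fatou lemma bounds their contribution by the right side of Eq. (9).

A reserve node that receives $n$ links contributes at most $\log(N^n/n!)\le n\log(eN/n)\le N$. If $\omega=0$, then $n=o(N)$ and this is $o(N)$. If $\omega>0$, we are in the tree setting. Both $k_e/t_e$ and $\theta_{t_e}$ then tend to $\omega$ along the reserve links, so $w_e\to0$. The reverse Fatou lemma completes Eq. (9).

*(ii)* Let $Z_t=\sum_if(k_i)$, and let $Z'_t$ be the same sum without its $M$ largest terms. Since $\omega=0$, the degrees are uniformly integrable and $k_{\max}=o(t)$ in probability. Both $Z_t/t$ and $Z'_t/t$ tend to $z=\sum_kf(k)p_k$, and both are eventually bounded between positive constants.

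A link has level $k$ with conditional probability $f(k)N_k/Z_t+o(1)$, so $Q_k=mf(k)p_k/z$. Equation (8) holds with $\pi_t(i)=f(k_i)/Z'_{t-1}$. The $w_e$ are bounded above, and links of a fixed level $k$ contribute $Q_kv_kN+o(N)$ in mean. Levels $k\ge K$ contain $N\sum_{k\ge K}Q_k+o(N)$ links in mean. Letting $K\to\infty$ gives Eq. (9).

*(iii)* Replacing $Z'$ by $Z$ in Eq. (8) gives a lower bound on the one-step probability of $P_f$. The limits of $Z_t/t$ and $Z'_t/t$ depend only on the degrees, so they also hold under $P$. The $w_e$ are now bounded on both sides, and the distribution of levels converges in total variation. Hence, under $P$,

$$N^{-1}\log(P_f/W)\to-s(r)+\sum_kQ_kv_k,$$

and Lemmas 1–3 give Eq. (7). By the proof of Theorem 1, the negative part of $Y_N-\Delta_\sigma$ tends to zero in mean. So $\Delta_N\to\Delta_\sigma$ forces $Y_N\to\Delta_\sigma$ in probability. ∎

Equation (7) separates the gap into two parts. One is unavoidable for any growth with these degrees. The other measures how far the rule departs from preferential attachment.

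## IV. MODELS WITH A STATIONARY DEGREE DISTRIBUTION

### A. The BA model and initial attractiveness

Suppose that $r_m=1$ and $\omega=0$, and write $T_k=\sum_{l\ge k}p_l$. Then $T_m=1$ and $T_k=Q_{k-1}$ for $k>m$, so Eq. (4) becomes

$$
\Delta_0=\log(2^mm)+\sum_{k\ge m}T_k\log\frac{T_k}{kp_k}.
\tag{10}
$$

Take $f(k)=k+\delta$ with $\delta>-m$, and start from the complete graph on $m+1$ nodes. This model is well studied [16], and we include a short check that it is stationary.

Let $U_k(t)$ count the nodes of degree above $k$, and put $\lambda_k=m(k+\delta)/(2m+\delta)$. Each draw hits a given unused node with probability at least $f(k_i)/Z_t$, where $Z_t=(2m+\delta)t+O(1)$. The conditional mean increment of $U_k$ is therefore at least $(\lambda_k-o(1))(U_{k-1}-U_k)/t$. The increments are bounded, so the strong law for martingales and induction on $k$ give

$$
\liminf_t\frac{U_k(t)}t\ge Q_k:=\prod_{l=m}^k\frac{\lambda_l}{1+\lambda_l}.
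$$

The numbers $p_k=Q_{k-1}-Q_k$, with $Q_{m-1}=1$, satisfy $Q_k=\lambda_kp_k$. Summing this relation gives $\sum_{k\ge m}Q_k=m$. Since $\sum_{k\ge m}U_k(t)\le mt$, every lower bound is a limit and $\omega=0$.

Theorem 2(ii) now applies, with $T_k=(1+\lambda_k)p_k$. For the BA model, $\delta=0$, the gap is

$$
\Delta_0=\log\frac m2+\sum_{k\ge m}\frac{m(m+1)}{k(k+1)}\log\Big(1+\frac2k\Big).
$$

At $m=1$ the series gives about $0.84$, consistent with the estimate $0.9(1)$ of Ref. [6]. The gap relative to trees is $\Delta_1=s(p)-\log2\approx0.52$.

For initial attractiveness $a$ we have $m=1$, $\delta=a-1$, and

$$
\Delta_0=\log2+\sum_{k\ge1}T_k\log\frac{k+2a}{(1+a)k}\le\log2+4a.
$$

By the next theorem, the gap tends to its infimum as $a\to0$. The finite-size evaluation in Ref. [6] suggested the opposite trend, which therefore does not survive in the limit $N\to\infty$.

### B. The optimal degree exponent

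**Theorem 3.** In the graph setting, every rule with $m$ links per node satisfies

$$
\liminf_{N\to\infty}\Delta_N\ge\Delta^*_m=\log\frac{(m+1)^{m+1}}{2m^m}.
$$

For $m\ge2$, the kernel $f(k)=k-2m/(m+1)$ attains this value. Every rule that attains it has the same degree distribution as this kernel, a power law with exponent

$$\gamma=3-\frac2{m+1}.$$

For $m=1$, the value $\log2$ is approached but not attained.

*Proof.* We have $\sum_{k\ge m}T_k=m+1$ and $\sum_kkp_k=2m$. The log-sum inequality in Eq. (10) gives

$$
\Delta_0\ge\log(2^mm)+(m+1)\log\frac{m+1}{2m}=\Delta_m^*.
$$

Equality holds exactly when $T_k=(m+1)kp_k/(2m)$ for all $k\ge m$. This is the relation $T_k=(1+\lambda_k)p_k$ with $\delta=-2m/(m+1)$, an allowed value when $m\ge2$. It determines $p$ through $T_{k+1}/T_k=1-2m/[(m+1)k]$. Hence $p_k$ is asymptotic to a constant times $k^{-1-2m/(m+1)}$.

For $m=1$, equality would force $p_1=1$, contradicting $\omega=0$. The limit $a\to0$ above shows that $\log 2$ is approached. ∎

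With two links per node, for example, the typical networks of any such rule form at most a fraction $(8/27)^{N+o(N)}$ of their static ensemble. The optimum has $\gamma=7/3$.

### C. The fitness model

We return to the tree setting. Nodes receive independent fitnesses $\eta_i\in(0,1]$ from a law $\rho$ whose support reaches $1$, with $\int\eta^{-1/2}d\rho<\infty$. Node $i$ is chosen with probability $\eta_ik_i/Z_t$, where $Z_t=\sum_i\eta_ik_i$. This includes both fitness laws used in Ref. [6].

If $\int\frac{\eta}{1-\eta}d\rho>1$, let $\mu>1$ solve $\int\frac\eta{\mu-\eta}d\rho=1$ and put $\omega=0$. Otherwise put $\mu=1$ and $\omega=1-\int\frac\eta{1-\eta}d\rho$.

Draw $\eta$ from $\rho$. Run a Yule process of rate $\eta$ from one individual, up to an independent exponential time of rate $\mu$. Let $k_*$ be its final value and $J_*$ its time integral.

We use the following theorem of Dereich and Ortgiese [17]. Almost surely, in the weak topology,

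$$
\frac1t\sum_ik_i\delta_{\eta_i}\to\frac{\mu\,\rho(d\eta)}{\mu-\eta}+\omega\delta_1,\qquad
\frac1t\sum_{i:k_i=k}\delta_{\eta_i}\to\Pr(\eta\in\cdot\,,\,k_*=k).
\tag{11}
$$

Our tree, started from one link, is in continuous time the union of two independent copies of theirs, so it has the same limits. In particular $Z_t/t\to\mu$, and the rule is stationary with $p_k=\Pr(k_*=k)$ and condensate $\omega$.

The entropy rate computed in Ref. [6] uses the attachment probabilities given the fitnesses. It thus describes the conditional entropy $S(G_N\mid\eta)$. The entropy of the network itself is larger by an extensive amount. Define

$$
\iota(\eta,k,J)=\log\frac{\eta^{k-1}e^{-\eta J}}{\int x^{k-1}e^{-xJ}\rho(dx)},\qquad I=\mathbb E\,\iota(\eta,k_*,J_*).
$$

The number $I$ is the mutual information between $\eta$ and $(k_*,J_*)$. It is positive unless $\rho$ is a point mass.

**Theorem 4.** In every phase, $I$ is finite, $S_N=S(G_N\mid\eta)+NI+o(N)$, and

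$$
\Delta_N\to s(p)-\log\mu+\int\frac{\eta\log\eta}{\mu-\eta}\,\rho(d\eta)-I.
\tag{12}
$$

*Proof. Conditional entropy.* The ratio $Z_t/t$ is at most $2$ and at least the geometric mean of the fitnesses. Hence $t/Z_t$ is integrable for $t\ge2$ and bounded in $L^2$ for $t\ge4$. We have

$$P(G_N\mid\eta)/W=\prod_{t=3}^N\eta_{X_t}\,t/Z_{t-1}.$$

The conditional mean of $\log\eta_{X_t}$ is $\sum_ik_i\eta_i\log\eta_i/Z_{t-1}$. It is bounded in modulus by $t/Z_{t-1}$, and by Eq. (11) it tends to the integral in Eq. (12). Together with Lemma 3, this shows that $[\mathbb E\log\mathcal N_1-S(G_N\mid\eta)]/N$ tends to the first three terms of Eq. (12). It remains to show that the mutual information $\mathcal I(\eta;G_N)$ is $NI+o(N)$.

*Adding a clock.* Before step $t$, insert an exponential waiting time $\xi_t$ of rate $Z_{t-1}$. In this clock each degree is a Yule process of rate $\eta_i$, as in the usual continuous-time embedding [18]. Comparing with independent exponentials of rates $\mu t$ gives

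$$
0\le\mathcal I(\eta;G_N,\xi)-\mathcal I(\eta;G_N)\le\sum_t\mathbb E\Big[\log\frac{Z_{t-1}}{\mu t}+\frac{\mu t}{Z_{t-1}}-1\Big]=o(N).
$$

Let $J_i$ be the time integral of the degree of node $i$. The density of $(G_N,\xi)$ given the fitnesses is $\prod_i(k_i-1)!\,\eta_i^{k_i-1}e^{-\eta_iJ_i}$. It factorizes, so

$$\mathcal I(\eta;G_N,\xi)=\sum_i\mathbb E\,\iota_i,\qquad\iota_i=\iota(\eta_i,k_i,J_i).$$

*Passing to the limit.* Choose $i$ uniformly. Its Yule process runs for a time $\mu^{-1}\log(N/i)+o(1)$, which converges in law to an exponential of rate $\mu$. Thus $\iota_i$ converges in law to $\iota(\eta,k_*,J_*)$, and we need only uniform integrability. The negative part is controlled by $\mathbb Ee^{-\iota_i}=1$.

For the positive part, divide the $\log\eta$ axis into cells of length $h$. Let $u_h(\eta)$ be minus the logarithm of the $\rho$-mass of the cell of $\eta$. It is integrable, since the cell index has finite mean. Restricting the integral in $\iota$ to that cell gives

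$$
\iota_i\le u_h(\eta_i)+h(k_i-1)+(e^h-1)\eta_iJ_i.
$$

Both $k_i-1$ and $\eta_iJ_i$ have mean at most one, the latter because $\sum_i\eta_iJ_i=\sum_tZ_{t-1}\xi_t$. The law of $u_h(\eta_i)$ does not depend on $N$, and $h$ is arbitrary. This proves uniform integrability. ∎

### D. The entropy across the condensation transition

Theorem 4 shows that the gap stays finite in the condensed phase. The entropy itself changes at leading order.

**Theorem 5.** Suppose that $\rho([1-x,1])$ lies between two positive constant multiples of $x^\alpha$ for $0<x\le1$, with $\alpha>1$. Then

$$S_N=(1-\omega+o(1))\,N\log N.$$

This covers the Bose-Einstein model $\eta=e^{-\beta\epsilon}$ with density $g(\epsilon)\propto\epsilon^\kappa$ on $(0,1)$ and $\kappa>0$. There $\alpha=\kappa+1$, and $\omega$ is the positive part of $1-\int g(\epsilon)(e^{\beta\epsilon}-1)^{-1}d\epsilon$.

*Proof.* By Theorem 4 and Eq. (1), $S_N=N\log N\,(1-\mathbb E\Lambda)+O(N)$, where

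$$\Lambda=\frac{\sum_e\log k_e}{N\log N}\in[0,1].$$

For fixed $K$, links of level below $K$ contribute $o(1)$ to $\Lambda$. Their fraction tends to $\sum_{k<K}Q_k$, so $\Lambda\le\omega+o(1)$ in probability.

It remains to prove $\Lambda\ge\omega-o(1)$ when $\omega>0$. We show that the condensate sits on very early nodes, a picture suggested by Refs. [18,19]. All estimates below hold with probability tending to one.

*Mean growth.* Use the clock above, and let $n(u)$ and $Z(u)$ be the size and weight at time $u$. Since $\mu=1$, we have $Z(u)/n(u)\to1$ and $\log n(u)/u\to1$. Put $\chi(u)=\int\eta e^{-(1-\eta)u}d\rho$. Then $\int_0^\infty\chi=1-\omega$ and $\chi(u)\le C(1+u)^{-\alpha}$.

By the renewal equation, a node of age $u$ and its descendants have mean total weight $e^uR(u)$, where $R=\sum_{l\ge1}\chi^{*l}$. In an $l$-fold convolution at $u$, one argument is at least $u/l$. Hence $\chi^{*l}(u)\le Cl^{1+\alpha}(1-\omega)^{l-1}(1+u)^{-\alpha}$, and

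$$
\int_0^\infty R=\frac{1-\omega}{\omega},\qquad R(u)\le C'(1+u)^{-\alpha}.
\tag{13}
$$

*Old nodes.* Fix $\nu\in(0,1)$ and $0<\varepsilon<(\alpha-1)/4$. Put $\ell=\log N$ and $\tau_0=\nu\ell$, and call a node *old* if it is present at time $\tau_0$. Let $A(\tau)$ and $B(\tau)$ be the weights of the old nodes and of the other nodes at time $\tau_0+\tau$. Given the state at $\tau_0$, the mean of $A(\tau)$ is

$$\bar A(\tau)=\sum_{i\ \rm old}\eta_ik_i(\tau_0)e^{\eta_i\tau}.$$

Equation (13) and Markov's inequality give $Z(\tau_0)\le e^{\tau_0}\ell^{-\alpha+\varepsilon}$. In the other direction, one of the first $\lceil\ell^{\alpha+\varepsilon/2}\rceil$ nodes has fitness at least $1-1/\ell$. The first such node is born before time $(\alpha+2\varepsilon/3)\log\ell$. Its degree at $\tau_0$ is conditionally geometric, so it is at least $\ell^{-\varepsilon/6}$ times its conditional mean. Therefore, for $0\le\tau\le2\ell$,

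$$
e^{\tau_0+\tau}\ell^{-\alpha-\varepsilon}\le\bar A(\tau)\le Z(\tau_0)e^\tau\le e^{\tau_0+\tau}\ell^{-\alpha+\varepsilon}.
$$

Choose $\tau$ by $\bar A(\tau)=\omega N$. This choice depends only on the state at $\tau_0$. It gives $\tau=(1-\nu)\ell+O(\log\ell)$ and $Z(\tau_0)e^\tau\le N\ell^{2\varepsilon}$. The conditional variance of $A(\tau)$ is at most $e^\tau\bar A(\tau)=o(N^2)$, so $A(\tau)=\omega N+o(N)$.

*Other nodes.* The conditional mean of $B(\tau)$ is

$$
\sum_{i\ \rm old}\eta_ik_i(\tau_0)\int_0^\tau e^{\eta_i(\tau-u)+u}R(u)\,du.
$$

We split it into three parts.

- The range $u>\sqrt\ell$ contributes $O(N\ell^{2\varepsilon-(\alpha-1)/2})=o(N)$.
- For $u\le\sqrt\ell$, nodes with $1-\eta_i>\ell^{-2/3}$ contribute $O(N\ell^{2\varepsilon}e^{-c\ell^{1/3}})=o(N)$.
- In the remaining terms $e^{(1-\eta_i)u}=1+o(1)$. By Eq. (13), they contribute at most $(1-\omega+o(1))N$.

By Eq. (11), the nodes of degree at most $K$ carry a limiting fraction of the weight that tends to $\mathbb E[\eta k_*]=1-\omega$ as $K\to\infty$. The old nodes among them weigh at most $Kn(\tau_0)=o(N)$. Thus $B\ge(1-\omega-o(1))(A+B)$, which gives $B\ge(1-\omega-o(1))N$. This lower bound matches the upper bound on the conditional mean, so $B(\tau)=(1-\omega)N+o(N)$ in probability.

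*Conclusion.* At time $\tau_0+\tau$ the tree has $N+o(N)$ nodes, and the old nodes have total degree at least $A(\tau)$. Hence in $G_N$ the $N^{\nu+o(1)}$ old nodes have received at least $(\omega-o(1))N$ links. Convexity of $x\log x$ gives

$$
\sum_{i\ \rm old}\log(k_i-1)!\ge\big(\omega(1-\nu)-o(1)\big)N\log N.
$$

Letting $\nu\to0$ completes the proof. ∎

The finite-size entropy rate in the condensed phase is therefore $-(\omega+o(1))\log N$. This proves the logarithmic dependence seen numerically in Ref. [6] and identifies its coefficient. That dependence was interpreted there as meaning that only exponentially many networks are generated. Their number is instead $e^{S_N}=(N!)^{1-\omega+o(1)}$, which is superexponential at every positive temperature.

## V. CONCLUSION

We have determined the least entropy that stationary growth must lose relative to a static ensemble with the same degrees. The answer, Eq. (4), holds for every rule and is attained for every admissible degree distribution for which it is finite. Preferential attachment is optimal, and minimizing over distributions selects the exponent $\gamma=3-2/(m+1)$. For the fitness model we obtained the exact gap in all phases and the leading order of the entropy under condensation.

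Our results assume that links are created by arriving nodes, in bounded number. For networks with cycles they also assume that there is no condensate. We have not derived the entropy scaling at the superlinear and aging transitions studied in Ref. [6]. A natural next question is the minimal gap when degree correlations are prescribed as well.
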